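\documentclass[a4paper,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newcommand{\GV}{\tilde G_V}
\newcommand{\GS}{\tilde G_S}
\newcommand{\tmu}{\tilde\mu}
\newcommand{\dpp}{\frac{d^3p}{(2\pi)^3}}
\newcommand{\PV}{{\rm P.V.}\!}

\begin{document}

\title{Current-conserving vector spectral function and dilepton rate in the entangled PNJL model:
suppression at low mass by the vector interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain the vector spectral function and the dilepton rate of the two-flavour entangled Polyakov
loop Nambu--Jona-Lasinio (EPNJL) model in a ring approximation that respects current conservation,
includes scalar-vector mixing and resolves the flavour content of the photon. We prove a bound on the
real part of the quark loop which is uniform in the momentum of the pair and holds for any quark mass,
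chemical potential and Polyakov loop. It gives an explicit range of invariant masses in which a
repulsive vector interaction of any strength lowers the transverse spectral function. For massless
quarks we find the exact suppression factor of each polarization at low mass. The enhancement found in
earlier ring calculations appears in this limit only if a cutoff term that violates current
conservation is kept. For light and energetic pairs in the chirally restored phase at zero density,
above an explicit temperature, the rates obey PNJL $<$ EPNJL $<$ Born. This is the reverse of the
ordering reported before at small momentum. All results are analytic.
\end{abstract}

\maketitle

\section{Introduction}

Lepton pairs leave the matter formed in a heavy-ion collision almost without rescattering, and their
rate measures the spectral function of the electromagnetic current. Near the chiral and deconfinement
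crossover of quantum chromodynamics (QCD) this function is beyond the reach of perturbation theory. At
finite baryon density it is also beyond present lattice methods. Effective models are therefore widely
used to learn how confinement, chiral dynamics and quark interactions affect the rate.

The Polyakov loop extended Nambu--Jona-Lasinio (PNJL) model~\cite{Fukushima,Ratti} contains the chiral
condensate $\sigma$ and the Polyakov loop $\Phi$. In its entangled version (EPNJL) the four-quark
couplings depend on $\Phi$, which locks the two crossovers together~\cite{Sakai,Sugano}. At one loop and
zero density a Polyakov loop below unity raises the dilepton rate above the free (Born)
rate~\cite{Gale,Hidaka,Islam1}, and the effect of a constituent mass is known in closed
form~\cite{Satow}. Islam, Majumder, Haque and Mustafa~\cite{Islam1} summed the ring diagrams of a
repulsive isoscalar-vector interaction and found a further enhancement at low invariant mass. Islam,
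Majumder and Mustafa~\cite{Islam2} extended this to the EPNJL model. For pair momenta up to $200$ MeV
they found numerically that the rates are ordered as Born $<$ EPNJL $<$ PNJL, and that both model rates
grow with the vector coupling. A similar ring construction has recently been applied to
isospin-asymmetric matter, again with a low-mass enhancement from the vector
interaction~\cite{Bandyopadhyay}.

Three ingredients are absent from Refs.~\cite{Islam1,Islam2}. A momentum cutoff leaves in the vector
loop a constant which has to be subtracted to conserve the current, as is well known from NJL studies
of mesons~\cite{Klimt,Shakin}. At finite density the longitudinal current mixes with the scalar density,
an effect studied for dileptons in Refs.~\cite{Teodorescu,Kunihiro}. Finally, an isoscalar interaction
acts only on the isoscalar part of the photon.

In this article we include all three, and determine the sign of the effect of the vector interaction
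analytically. The main new result is the bound (\ref{main}), valid for all pair momenta and all
repulsive couplings. From the same analysis we obtain a temperature above which the transverse
spectral function of massless quarks is lowered at every mass below the cutoff, Eq.~(\ref{allmass}), the
exact low-mass law (\ref{lowmass}), and the reversed ordering (\ref{reverse}).

We describe the model in sec.~\ref{model} and derive the spectral function and the rate in
sec.~\ref{spect}. The inequalities are stated and proved in sec.~\ref{results}, and
sec.~\ref{concl} summarizes them with their limitations.

\section{Effective QCD model}
\label{model}

\subsection{PNJL and EPNJL models}

We use the Lagrangian of Ref.~\cite{Islam2},
\begin{equation}
{\cal L}=\bar\psi(i\gamma^\mu D_\mu-m_0+\gamma_0\mu)\psi
+\frac{\GS}{2}\big[(\bar\psi\psi)^2+(\bar\psi i\gamma_5\vec\tau\psi)^2\big]
-\frac{\GV}{2}(\bar\psi\gamma_\mu\psi)^2-{\cal U}(\Phi,\bar\Phi,T),
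\label{lag}
\end{equation}
with
\begin{equation}
\tilde G_{S,V}=G_{S,V}\big[1-\alpha_1\Phi\bar\Phi-\alpha_2(\Phi^3+\bar\Phi^3)\big].
\label{ent}
\end{equation}
The PNJL model has $\alpha_1=\alpha_2=0$, and the EPNJL model of Ref.~\cite{Islam2} has
$\alpha_1=\alpha_2=0.1$. The constituent mass is $m=m_0-\GS\sigma$ and the effective chemical potential
is $\tmu=\mu-\GV n$, where $n$ is the quark density. We write $N=N_fN_c=6$, $E=\sqrt{p^2+m^2}$,
$\beta=p/E$ and
\begin{equation}
P(y)=1+3\Phi y+3\bar\Phi y^2+y^3,\qquad \bar P(y)=y^3P(1/y).
\end{equation}
The mean fields are stationary points of
\begin{align}
\Omega={}&{\cal U}-\kappa T^4\ln J+\frac{\GS}{2}\sigma^2-\frac{\GV}{2}n^2-2N\int_\Lambda\dpp E
\nonumber\\
&-2N_fT\int\dpp\Big[\ln P\big(e^{(\tmu-E)/T}\big)+\ln\bar P\big(e^{-(\tmu+E)/T}\big)\Big],
\label{omega}
\end{align}
where $J\propto1-6\Phi\bar\Phi+4(\Phi^3+\bar\Phi^3)-3(\Phi\bar\Phi)^2$ and
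\begin{equation}
\frac{\cal U}{T^4}=-\frac{b_2}{2}\Phi\bar\Phi-\frac{b_3}{6}(\Phi^3+\bar\Phi^3)
+\frac{b_4}{4}(\Phi\bar\Phi)^2,\qquad
b_2=6.75-1.95\frac{T_0}{T}+2.625\frac{T_0^2}{T^2}-7.44\frac{T_0^3}{T^3}.
\end{equation}
Only the vacuum term is cut off. When numbers are quoted we take $b_3=0.75$, $b_4=7.5$,
$\kappa=0.1$~\cite{Islam1}, and $\Lambda=651$ MeV, $G_S=10.08$ GeV$^{-2}$~\cite{Ratti}. The scale $T_0$
is $190$ MeV for the EPNJL model and either $190$ or $270$ MeV for the PNJL model~\cite{Islam2}.

The general results do not depend on these parameters or on the form (\ref{ent}). They assume only
$T>0$, $\tmu\ge0$, $\GV\ge0$ and $0\le\Phi,\bar\Phi\le1$.

\subsection{Quark distribution functions}

The colour-averaged quark and antiquark distributions~\cite{Hansen} can be expressed through a single
function,
\begin{equation}
g(x)=\frac13\frac{d}{dx}\ln P(e^x),\qquad
f(E)=g\Big(\frac{\tmu-E}{T}\Big),\qquad \bar f(E)=1-g\Big(\frac{\tmu+E}{T}\Big).
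\end{equation}
The four terms of $P(e^x)$ define a probability distribution on $\{0,1,2,3\}$ with mean $3g$ and
variance $3g'$. Hence $0<g<1$ and $g'>0$. It follows that $f$ and $\bar f$ are positive and
decreasing, and that
\begin{equation}
f(E_1)+\bar f(E_2)<f(0)+\bar f(0)=1\qquad(E_1,E_2>0).
\label{pauli}
\end{equation}
The medium will enter our bound through two finite positive numbers,
\begin{equation}
D_0=2N\int\dpp\frac{f+\bar f}{E}\Big(1-\frac{\beta^2}{3}\Big),\qquad
K=\sup_{E>0}E|f'(E)|+\sup_{E>0}E|\bar f'(E)|.
\label{DK}
\end{equation}

For $m=0$ the first is elementary. Write $P(y)=\prod_{j=1}^3(1+\ell_jy)$. Since $P$ has real
coefficients and no positive zero, the $\ell_j$ are positive or include one conjugate pair. Their
product is one, so their principal logarithms sum to zero. Each factor describes free quarks with
chemical potential $\nu_j=\tmu+T\ln\ell_j$, for which
$\int_0^\infty E(f_j+\bar f_j)\,dE=\pi^2T^2/6+\nu_j^2/2$. Averaging over $j$ gives
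\begin{equation}
D_0=\frac23\Big(T^2d+\frac{3\tmu^2}{\pi^2}\Big),\qquad d=1+\frac1{\pi^2}\sum_j\ln^2\ell_j
\qquad(m=0).
\label{D0}
\end{equation}
For $\Phi=\bar\Phi=(1+2\cos\theta)/3$ one has $d=1-2\theta^2/\pi^2$. This increases with $\Phi$ and
equals $7/9$ at $\Phi=2/3$.

The second number satisfies
\begin{equation}
K\le\tfrac12\qquad\text{for }\tmu=0,\quad \Phi=\bar\Phi\ge\tfrac13 .
\label{Khalf}
\end{equation}
To see this, put $B=1+3\Phi\in[2,4]$ and $w=2\sinh(|x|/2)\ge|x|$. The factorization
$P=(1+y)[1+(B-2)y+y^2]$ gives
\begin{equation}
3g'(x)=\frac1{w^2+4}+\frac{2B+(B-2)w^2}{(w^2+B)^2}.
\label{gprime}
\end{equation}
After multiplication by $w$ the first term is at most $1/4$. The second is then at most $1/2$, because
\[
(w^2+B)^2-2w\big[2B+(B-2)w^2\big]=w^2(w-B+2)^2+(B-2w)^2+(B-2)(4-B)w^2\ge0 .
\]
Thus $|x|g'(x)\le1/4$, which proves (\ref{Khalf}).

\section{Vector spectral function and spectral properties}
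\label{spect}

\subsection{One-loop correlators in the rest frame of the pair}

Let the pair have energy $\omega$ and momentum $q$ in the frame of the heat bath, and set
$s=M^2=\omega^2-q^2>0$, $v=q/\omega$ and $\gamma=\omega/M$. The medium part of a quark loop is the
integral of a covariant forward scattering amplitude against $f\,d^3p/E$ and
$\bar f\,d^3p/E$~\cite{Braaten}. It may therefore be evaluated in the rest frame of the pair, with the
$z$ axis along $\vec q$. There the probe is uniform in space and connects only the negative and
positive energy states of equal momentum $\vec p$. The difference of their occupations is $1-F$, where
\begin{equation}
F(\vec p\,)=f(\epsilon_+)+\bar f(\epsilon_-),\qquad \epsilon_\pm=\gamma(E\pm vp_z).
\end{equation}
By (\ref{pauli}), $0<F<1$.

The three spatial currents and the scalar density are $\psi^\dagger\Gamma_A\psi$, with
$\Gamma_A=(\gamma^0\vec\gamma,\gamma^0)$ and $\{\Gamma_A,\Gamma_B\}=2\delta_{AB}$. The Dirac Hamiltonian
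is $E\,e\cdot\Gamma$, where $e=(\vec p,m)/E$ is a unit vector. Its projectors
$\Lambda_\pm=(1\pm e\cdot\Gamma)/2$ obey
${\rm tr}(\Lambda_+\Gamma_A\Lambda_-\Gamma_B)=2(\delta_{AB}-e_Ae_B)$. The energy denominators
$(2E-M-i0)^{-1}+(2E+M)^{-1}$ then give the retarded response matrix
\begin{equation}
\chi_{AB}=N\int\dpp\,\frac{8E\,(\delta_{AB}-e_Ae_B)\,(1-F)}{4E^2-s-i0}.
\label{chi}
\end{equation}
The charge density does not respond in this frame, because the total charge is conserved.

The nonzero elements are $\chi_T=\chi_{xx}=\chi_{yy}$, $\chi_L=\chi_{zz}$, the scalar element $\chi_S$,
and the mixing element
\begin{equation}
\chi_{LS}=8Nm\int\dpp\,\frac{p_z}{E}\,\frac{F}{4E^2-s-i0}.
\end{equation}
The mixing vanishes if $m=0$. It also vanishes if $q=0$ or $\mu=0$, since $F$ is then even in $p_z$.
At $q=0$ the sum $2\chi_T+\chi_L$ agrees with $-\Pi_{ii}$ in Eq.~(4.39) of Ref.~\cite{Islam1}.

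\subsection{Current conservation}

With the cutoff $p<\Lambda$, the vacuum parts of $\chi_T$ and $\chi_L$ tend at $s\to0$ to
\begin{equation}
Z=2N\int_\Lambda\dpp\frac1E\Big(1-\frac{\beta^2}{3}\Big)=\frac{N\Lambda^3}{3\pi^2\sqrt{\Lambda^2+m^2}}.
\label{Z}
\end{equation}
A nonzero $Z$ means that a constant vector potential, which is a pure gauge, induces a current in the
vacuum. It is also in conflict with Lorentz invariance, since the vacuum term of (\ref{omega}) does not
depend on the time component $\tmu$ of the same potential. We therefore subtract
it~\cite{Klimt,Shakin}. This constant is kept in Eq.~(4.44) of Ref.~\cite{Islam1}, whose loop functions
are used in Ref.~\cite{Islam2}.

Using $8E/(4E^2-s)=2/E+2s/[E(4E^2-s)]$ and the variable $s'=4E^2$, the subtracted functions for
$\lambda=T,L$ become
\begin{equation}
\chi_\lambda=-D_\lambda+\frac{Ns}{12\pi^2}\left[\int_{4m^2}^{s_\Lambda}\frac{r_0(s')\,ds'}{s'-s-i0}
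-\int_{4m^2}^{\infty}\frac{r_\lambda(s')\,ds'}{s'-s-i0}\right].
\label{disp}
\end{equation}
Here $s_\Lambda=4(\Lambda^2+m^2)$ and
\begin{equation}
r_0=\tfrac12\beta(3-\beta^2),\qquad
r_\lambda=\tfrac32\big\langle\beta(1-\beta^2c_\lambda^2)F\big\rangle,\qquad
D_\lambda=\frac{N}{12\pi^2}\int_{4m^2}^\infty r_\lambda\,ds',
\label{rD}
\end{equation}
where $c_T=p_x/p$, $c_L=p_z/p$, and $\langle\cdots\rangle$ is the average over directions.
Equation (\ref{disp}) is a dispersion relation at fixed pair velocity $v$. It has no Landau cut, and
this makes a uniform estimate possible. We consider the continuum below the cutoff, $4m^2<s<s_\Lambda$,
where the one-loop spectral functions are
\begin{equation}
\sigma^{(1)}_\lambda=\frac1\pi{\rm Im}\,\chi_\lambda=\frac{Ns}{12\pi^2}\big[r_0(s)-r_\lambda(s)\big]>0,
\qquad \sigma^{(1)}=2\sigma^{(1)}_T+\sigma^{(1)}_L .
\label{sig1}
\end{equation}

We denote the principal value of the vacuum integral in (\ref{disp}) by $I(s)$. Let $\beta_s$ and
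$\beta_\Lambda$ be the values of $\beta$ at $s'=s$ and $s'=s_\Lambda$. With
$ds'/(s'-s)=2\beta\,d\beta\,[(1-\beta^2)^{-1}+(\beta^2-\beta_s^2)^{-1}]$ one finds
\begin{equation}
I(s)=\ln\frac{1+\beta_\Lambda}{1-\beta_\Lambda}+(1-\beta_s^2)\beta_\Lambda
-r_0(s)\ln\frac{\beta_\Lambda+\beta_s}{\beta_\Lambda-\beta_s}
\ \xrightarrow{\,m\to0\,}\ \ln\Big(\frac{4\Lambda^2}{s}-1\Big).
\label{I}
\end{equation}
The first logarithm is at most $\ln(s_\Lambda/m^2)$, the second is at least $\ln(s/4m^2)$, and
$r_0(s)\ge1-4m^2/s$. Since $\ln4+1+1/e<3$, we have for every $m$
\begin{equation}
I(s)<\ln(s_\Lambda/s)+3 .
\label{Ibound}
\end{equation}

\subsection{Ring summation}

The Polyakov loop extends over the whole thermal circle and is independent of Euclidean time. Its
fluctuations, and with them the vertices $\partial\tilde G_{S,V}/\partial\Phi$, carry zero Matsubara
frequency. They do not enter the rings at the nonzero frequencies from which the retarded correlator
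is continued. The entanglement thus acts through the mean fields and the values of $\GS$ and $\GV$.

A longitudinal source $A$ induces a current $\delta j$ and a scalar density $\delta\sigma$ which obey
\[
\delta j=\chi_L(A+\GV\delta j)+\chi_{LS}\GS\,\delta\sigma,\qquad
\delta\sigma=\chi_{LS}(A+\GV\delta j)+\chi_S\GS\,\delta\sigma .
\]
The transverse equation is the same without the scalar terms. Eliminating $\delta\sigma$, we find the
isoscalar correlators
\begin{equation}
C_\lambda=\frac{\hat\chi_\lambda}{1-\GV\hat\chi_\lambda},\qquad
\hat\chi_T=\chi_T,\qquad \hat\chi_L=\chi_L+\frac{\GS\chi_{LS}^2}{1-\GS\chi_S},
\label{C}
\end{equation}
and the spectral functions
\begin{equation}
\sigma_\lambda=\frac1\pi\frac{{\rm Im}\,\hat\chi_\lambda}{|1-\GV\hat\chi_\lambda|^2},\qquad
\sigma_V=2\sigma_T+\sigma_L .
\label{sigV}
\end{equation}

Cold matter provides an independent check of the subtraction. At $T=0$ the integral (\ref{DK}) is that
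of (\ref{Z}) with $\Lambda$ replaced by the Fermi momentum, so $D_0=n/\tmu$. At $q=0$ and $\omega\to0$
Eq.~(\ref{C}) then gives
\begin{equation}
-C_\lambda=\frac{D_0}{1+\GV D_0}=\frac{n}{\tmu+\GV n}=\frac n\mu .
\label{drude}
\end{equation}
Lorentz invariance requires this value for a uniformly accelerated fluid of enthalpy density $\mu n$,
as is familiar from relativistic Fermi liquid theory~\cite{Baym,Matsui}. Without the subtraction $D_0$
is replaced by $D_0-Z$, and (\ref{drude}) fails.

\subsection{Dilepton rate}

The quark charge matrix is $\frac16+\frac12\tau_3$. The two parts do not interfere, since
${\rm tr}\,\tau_3=0$, and their weights $1/36$ and $1/4$ are in the usual $\omega$ to $\rho$ ratio of
$1:9$. The isovector current cannot start a ring: isospin excludes the scalar and vector vertices of
(\ref{lag}), and parity excludes the pseudoscalar one. For massless leptons the rate is therefore
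\begin{equation}
{\cal R}\equiv\frac{dR}{d^4x\,d^4Q}=\frac{5\alpha^2}{54\pi^2M^2}\,\frac1{e^{\omega/T}-1}
\left[\frac9{10}\,\sigma^{(1)}+\frac1{10}\,\sigma_V\right].
\label{rate}
\end{equation}
References~\cite{Islam1,Islam2} have $\sigma_V$ in place of the bracket. For a given $\sigma_V$ this
multiplies the ring correction by ten but keeps its sign. If an isovector-vector coupling is added to
(\ref{lag}), then at $\mu=0$ or $q=0$ it resums the other nine tenths in the form (\ref{sigV}), and the
bounds below apply to that part as well.

\section{Results}
\label{results}

\subsection{Mean fields}

For the explicit examples we need one property of the gap equation. Consider the chirally restored
solution $\sigma=0$ at $m_0=0$ and $\mu=0$, with $n=0$ and $\Phi=\bar\Phi$. In both models
\begin{equation}
\Phi>\tfrac23,\quad d>\tfrac79\qquad\text{for }T\ge1.07\,T_0 .
\label{Phi23}
\end{equation}
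Indeed, $J\propto(1-\Phi)^3(1+3\Phi)$, and (\ref{omega}) gives
\[
\frac1{T^4}\frac{d\Omega}{d\Phi}=\Phi\Big[-b_2-b_3\Phi+b_4\Phi^2+\frac{12\kappa}{(1-\Phi)(1+3\Phi)}\Big]
-\frac{12}{\pi^2}\int_0^\infty\frac{x^2\,dx}{2\cosh x+3\Phi-1}.
\]
The integral is at least $\pi^2/6$, its value at $\Phi=1$. For $0\le\Phi\le2/3$ we have
$(1-\Phi)(1+3\Phi)\ge1$, so the square bracket is at most $121/30-b_2$. The derivative is then negative
on this whole interval if $b_2>31/30$. Now $b_2$ increases with $T$ and exceeds $1.05$ at $T_0/T=0.94$,
which proves (\ref{Phi23}).

The threshold is below $204$ MeV for $T_0=190$ MeV and below $289$ MeV for $T_0=270$ MeV. Above these
temperatures $\sigma=0$ is locally stable, since $\GS(N\Lambda^2/2\pi^2-T^2d)<1$.

\subsection{Without the isoscalar-vector interaction ($G_V=0$)}

In the sum over polarizations the angular weight in (\ref{rD}) is constant. Integration gives the known
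one-loop result~\cite{Islam1,Hidaka,Satow} in the form
\begin{equation}
\sigma^{(1)}=\frac{N(s+2m^2)T}{12\pi^2q}\big[H(E_+)-H(E_-)\big],\qquad
H(E)=\ln P\big(e^{(\tmu+E)/T}\big)+\ln P\big(e^{(\tmu-E)/T}\big),
\label{closed}
\end{equation}
with $E_\pm=(\omega\pm q\beta_s)/2$.

At fixed $m$ and $\tmu$, a larger Polyakov loop lowers $\sigma^{(1)}$ in two cases: for all kinematics
when $\mu=0$, and for $E_-\ge\tmu+T\ln2$ at any density. In the second case this holds for $\Phi$ and
$\bar\Phi$ separately.

The first statement follows from $dH/d\Phi=6/[2\cosh(E/T)+3\Phi-1]$, which decreases with $E$. For the
second we use $\partial_\Phi\ln P=3y/P$ and $\partial_{\bar\Phi}\ln P=3y^2/P$, together with
\[
y\frac{d}{dy}\frac Py=-\frac1y+3\bar\Phi y+2y^2,\qquad
y\frac{d}{dy}\frac P{y^2}=-\frac2{y^2}-\frac{3\Phi}{y}+y .
\]
Both expressions are negative for $y<1/2$ and positive for $y>2$. For $E>\tmu+T\ln2$ one argument of $P$
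in (\ref{closed}) is below $1/2$ and decreases with $E$, while the other is above $2$ and increases.
Hence $\partial_\Phi H$ and $\partial_{\bar\Phi}H$ decrease with $E$, as required.

In these regions, and when quark masses are negligible, the model with the larger Polyakov loops has
the smaller rate, and both rates exceed the Born rate. This accounts for the $G_V=0$ ordering of
Ref.~\cite{Islam2}. Some restriction is necessary at finite density. For $m=q=0$ and $M\to0$ one has
$\sigma^{(1)}\propto g'(\mu/T)$, and its ratio to the Born value tends to $\bar\Phi\le1$ when $\mu/T$
becomes large at fixed Polyakov loops.

\subsection{With the isoscalar-vector interaction ($G_V\neq0$)}

We compare $\sigma_\lambda$ with $\sigma^{(1)}_\lambda$ at the same mean fields. At $\mu=0$ the mean
fields are independent of $G_V$, so this is also the comparison with the theory at $G_V=0$.

\subsubsection{A bound for all momenta and couplings}

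Define
\begin{equation}
\Delta(s)=\frac{Ns}{12\pi^2}\big[I(s)+a\big],\qquad a=\frac{\pi^2}{8}(K+\eta),
\label{Delta}
\end{equation}
where $\eta=1/\sqrt3-1/2$ for $m>0$ and $\eta=0$ for $m=0$. Neither $\Delta$ nor $D_0$ depends on $q$.
Our main result is that, for $4m^2<s<s_\Lambda$, for every $q$ and every $\GV>0$,
\begin{equation}
\boxed{\ \frac{\sigma_T}{\sigma^{(1)}_T}\le\frac1{\big[1+\GV\,(D_0-\Delta(s))\big]^2}<1
\qquad\text{whenever }\Delta(s)<D_0 .\ }
\label{main}
\end{equation}
When the mixing vanishes, the same holds for $\sigma_L$ with $D_0$ replaced by $D_0M^2/\omega^2$. In
particular, at $q=0$ it holds for the full $\sigma_V$. By (\ref{Ibound}) the condition is met at low
mass whenever $m$ is sufficiently small compared with $T$.

Since $|1-\GV\chi_\lambda|\ge1-\GV{\rm Re}\,\chi_\lambda$, these statements follow from (\ref{disp}),
(\ref{sigV}) and the two estimates
\begin{gather}
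D_T\ge D_0,\qquad D_L\ge(1-v^2)D_0,
\label{est1}\\
-\PV\int_{4m^2}^\infty\frac{r_\lambda(s')\,ds'}{s'-s}\le a .
\label{est2}
\end{gather}
We prove them in turn.

\emph{Proof of (\ref{est1}).} By (\ref{rD}), $D_\lambda=2N\int\dpp\,(1-e_\lambda^2)F/E$, with
$e_T=e_x$ and $e_L=e_z$. We reverse $\vec p$ in the antiquark term and boost to the frame of the bath.
The quantities $d^3p/E$, $p_x$ and $E^2-p_z^2$ are invariant, and the energy in the pair frame becomes
$\gamma(E-vp_z)$. This gives the plasma response functions of Ref.~\cite{Braaten},
\begin{equation}
\begin{split}
D_T&=2N\int\dpp\frac{f+\bar f}{E}\left[1-\frac{(1-v^2)\beta^2(1-c^2)}{2(1-v\beta c)^2}\right],\\
D_L&=2N\int\dpp\frac{f+\bar f}{E}\,\frac{(1-v^2)(1-\beta^2c^2)}{(1-v\beta c)^2},
\end{split}
\label{Dlab}
\end{equation}
where $c=p_z/p$. The transverse estimate follows from
\begin{equation}
\Big\langle\frac{1-c^2}{2(1-v\beta c)^2}\Big\rangle=\sum_{j\ge0}\frac{(v\beta)^{2j}}{2j+3}
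\le\frac1{3(1-v^2)} .
\label{series}
\end{equation}
The longitudinal one follows because the part of $(1-v\beta c)^{-2}$ which is even in $c$ is at least
one.

\emph{Proof of (\ref{est2}).} We first show that $r_\lambda$ cannot fall quickly on a logarithmic
momentum scale, however large the boost. Along a fixed direction in the pair frame,
\[
p\,\partial_p\epsilon_\pm=\gamma\beta\,(p\pm vc_LE),\qquad
(E\pm vc_Lp)^2-(p\pm vc_LE)^2=m^2(1-v^2c_L^2)\ge0 .
\]
Thus $|p\,\partial_p\epsilon_\pm|\le\epsilon_\pm$, and (\ref{DK}) gives $|p\,\partial_pF|\le K$.

The other factor in $r_\lambda$ is $\varphi=\beta(1-\beta^2c_\lambda^2)\ge0$, with
$p\,\partial_p\varphi=\beta(1-\beta^2)(1-3\beta^2c_\lambda^2)$. This derivative vanishes for $m=0$ and
is nonnegative for $c_\lambda^2\le1/3$. Otherwise, using $\beta\le1$ and minimizing the quadratic in
$\beta^2$, it is at least $-(3c_\lambda^2-1)^2/(12c_\lambda^2)$. The variable $|c_\lambda|$ is
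uniformly distributed on $[0,1]$, and
\[
\frac32\int_{1/\sqrt3}^1\frac{(3c^2-1)^2}{12c^2}\,dc=\frac1{\sqrt3}-\frac12 .
\]
With $0<F<1$ and $\frac32\langle\varphi\rangle=r_0\le1$, we obtain $-p\,dr_\lambda/dp\le K+\eta$.

Now regard $r_\lambda$ as a function $r(z)$ of $z=(s'-4m^2)/(s-4m^2)$, which is proportional to $p^2$.
Then $ds'/(s'-s)=dz/(z-1)$, and
\[
r\ge0,\qquad -z\,r'(z)\le k\equiv\tfrac12(K+\eta).
\]
Let $V(z)=\max\{r(1)-k\ln z,\,0\}$, which vanishes beyond $z_0=e^{r(1)/k}$. The last two inequalities
imply $r\le V$ for $z<1$ and $r\ge V$ for $z>1$, so $(r-V)/(z-1)\ge0$. An integration by parts then
yields
\[
-\PV\int_0^\infty\frac{r\,dz}{z-1}\le-\PV\int_0^\infty\frac{V\,dz}{z-1}
=-k\int_0^{z_0}\ln|z-1|\,\frac{dz}{z}.
\]
The right side is largest at $z_0=2$, where it equals $k(\pi^2/6+\pi^2/12)=a$. This proves
(\ref{est2}) and completes the proof of (\ref{main}).

The sum over polarizations can also be bounded uniformly in $q$ when the mixing vanishes. Since
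$2-e_x^2-e_y^2\ge1\ge1-e_z^2$, Eq.~(\ref{chi}) gives $2\sigma_T^{(1)}\ge\sigma_L^{(1)}$. Put
$\delta=\max(\Delta,0)$, so that ${\rm Re}\,\chi_L\le\delta$. For $\delta<\min(D_0,1/\GV)$ it follows
that
\begin{equation}
\frac{\sigma_V}{\sigma^{(1)}}\le\frac12\left\{\frac1{[1+\GV(D_0-\delta)]^2}
+\frac1{(1-\GV\delta)^2}\right\}.
\label{total}
\end{equation}
For small $\delta$ the right side is below one. The rate (\ref{rate}) is then lowered at every $q$, and
so is its integral over $\vec q$ at fixed $M$.

\subsubsection{The chirally restored phase}

For $m=0$ the suppression can extend over the whole mass range of the model. With
$\xi=s/(4\Lambda^2-s)$, the derivative of $s[I(s)+a]$ is $a-1-\ln\xi-\xi$. It has a single zero, at
$\xi e^\xi=e^{a-1}$, where $s[I(s)+a]$ takes its maximum $4\Lambda^2\xi$. In terms of the Lambert
function $W$,
\begin{equation}
D_0>\frac{N\Lambda^2}{3\pi^2}\,W(e^{a-1})\quad\Longrightarrow\quad
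\sigma_T<\sigma_T^{(1)}\ \text{ for all }0<M<2\Lambda,\ q\ge0,\ \GV>0 .
\label{allmass}
\end{equation}

At $\mu=0$ and $\Phi\ge1/3$, Eq.~(\ref{Khalf}) gives $a\le\pi^2/16$ and $W(e^{a-1})<0.44$. By (\ref{D0})
it is then sufficient that $\pi^2T^2d\ge1.32\,\Lambda^2$. In view of (\ref{Phi23}), the EPNJL model
satisfies this for all $T\ge270$ MeV.

At $T=250$ MeV, the main temperature studied in Ref.~\cite{Islam2}, the same estimates at $\mu=0$ give
$12\pi^2D_0/N>0.63$ GeV$^2$, and $12\pi^2\Delta/N<0.60$ GeV$^2$ for $M\le500$ MeV. The suppression
therefore holds at least up to $M=2T$.

\subsubsection{The low-mass limit}

For $m=0$ and any $\tmu$, $\Phi$ and $\bar\Phi$, the size of the effect at low mass is
\begin{equation}
\frac{\sigma_\lambda}{\sigma_\lambda^{(1)}}=\frac1{[1+\GV D_\lambda(v)]^2}+O(M^2\ln M),
\label{lowmass}
\end{equation}
with an error uniform in $q$. By (\ref{Dlab}) and (\ref{series}) the $D_\lambda$ have the hard thermal
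loop form~\cite{Weldon},
\begin{equation}
D_T=\frac{3D_0}{2v^2}\Big[1-\frac{1-v^2}{2v}\ln\frac{1+v}{1-v}\Big],\qquad D_L=3D_0-2D_T .
\end{equation}

To prove (\ref{lowmass}) we need a bound opposite to (\ref{est2}). For $m=0$, Eq.~(\ref{pauli}) and the
monotonicity of $f$ and $\bar f$ show that $r_\lambda$ decreases from $1$ to $0$. Thus $-r_\lambda'$ is
a probability density in $s'$, with mean $12\pi^2D_\lambda/N\le18\pi^2D_0/N$. Integration by parts,
$|s'/s-1|\le1+s'/s$ and Jensen's inequality give
\[
\PV\int_0^\infty\frac{r_\lambda\,ds'}{s'-s}=\int_0^\infty(-r'_\lambda)\ln\Big|\frac{s'}s-1\Big|\,ds'
\le\ln\Big(1+\frac{18\pi^2D_0}{Ns}\Big).
\]
Also $0<{\rm Im}\,\chi_\lambda\le Ns/12\pi$. Together with (\ref{I}) and (\ref{est2}) this shows that
$\chi_\lambda=-D_\lambda+O(s\ln s)$ uniformly in $v$, and (\ref{lowmass}) follows.

The cutoff appears only in the error term, so any regularization whose vacuum loop vanishes at $s=0$
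gives the same limit. The mechanism is that of (\ref{drude}). A slowly varying potential drives a
current of thermal quarks, and the vector mean field of this current opposes the potential. The
amplitude for creating or annihilating a pair is thereby divided by $1+\GV D_\lambda$.

If $Z$ is left in each $\chi_\lambda$, the factor at $q=0$ becomes $[1+\GV(D_0-Z)]^{-2}$. At $\mu=0$ one
has $Z>D_0$ for all $T<\sqrt3\Lambda/\pi\simeq359$ MeV, so the cutoff term reverses the sign of the
induced field. For example, take $T=250$ MeV, $\Phi=1$ and $\GV=5$ GeV$^{-2}$. The factor is $1.65$ with
$Z$ kept and $0.68$ with the current conserved.

\subsubsection{Effect of the entanglement}

We finally compare the two models with the Born rate, still at $m=0$. Consider first light and
energetic pairs, $M\to0$ and $q\to\infty$. From (\ref{rD}),
$r_\lambda(s)\le(3/2q)\int_0^\infty(f+\bar f)\,dE\to0$, and the same is true for free quarks. Each
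$\sigma_\lambda^{(1)}$ therefore approaches one third of the Born spectral function. Moreover
$D_T\to3D_0/2$ and $D_L\to0$. Equations (\ref{D0}), (\ref{rate}) and (\ref{lowmass}) give
\begin{equation}
\frac{\sigma_V}{\sigma_{\rm Born}}\to\frac{1+2S}{3},\qquad
\frac{\cal R}{{\cal R}_{\rm Born}}\to\frac{14+S}{15},\qquad
S=\Big[1+\GV\Big(T^2d+\frac{3\tmu^2}{\pi^2}\Big)\Big]^{-2}.
\label{hard}
\end{equation}
For $\GV>0$ the rate is below the Born rate at any density and for any Polyakov loop.

At $\mu=0$ and equal $T$ and $G_V$, the model with the larger $\GV d/G_V$ has the smaller rate. In the
PNJL model this quantity is $d$, which exceeds $7/9$ under (\ref{Phi23}). In the EPNJL model it is
$(1-0.1\Phi^2-0.2\Phi^3)\,d$. The first factor is concave and lies below its tangent $1.5-0.8\Phi$ at
$\Phi=1$. For the second, $\theta^2\ge2(1-\cos\theta)=3(1-\Phi)$ gives $d\le0.4+0.6\Phi$. Hence, for
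every $\Phi\in[0,1]$,
\[
(1-0.1\Phi^2-0.2\Phi^3)\,d\le0.6+0.58\,\Phi-0.48\,\Phi^2<0.776<\tfrac79 .
\]
Let both models be in the restored phase at $m_0=\mu=0$, with $T\ge1.07\,T_0^{\rm PNJL}$. For every
$G_V>0$, and for sufficiently small $M$ and large $q$, we conclude that
\begin{equation}
{\cal R}_{\rm PNJL}<{\cal R}_{\rm EPNJL}<{\cal R}_{\rm Born}.
\label{reverse}
\end{equation}
The same ordering holds for $\sigma_V$. Here the entanglement raises the rate, because it weakens the
coupling responsible for the screening.

For pairs at rest the Polyakov loop and the screening compete. At $\mu=q=0$ and $M\to0$,
Eqs.~(\ref{gprime}) and (\ref{closed}) give $\sigma^{(1)}/\sigma_{\rm Born}\to4g'(0)=(3+\Phi)/(1+3\Phi)$,
in agreement with Ref.~\cite{Satow}. Thus
\begin{equation}
\frac{\cal R}{{\cal R}_{\rm Born}}\to\frac{3+\Phi}{1+3\Phi}
\left[\frac9{10}+\frac1{10}\Big(1+\frac23\GV T^2d\Big)^{-2}\right].
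\label{soft}
\end{equation}
This exceeds one for every coupling if $\Phi\le17/21$. An excess over the Born rate can therefore
survive for soft pairs. It comes entirely from the Polyakov loop, and it decreases as $G_V$ grows.

\section{Conclusions}
\label{concl}

We have derived the ring-resummed vector spectral function and dilepton rate of the PNJL and EPNJL
models with a conserved current, scalar-vector mixing and the proper flavour weights,
Eqs.~(\ref{C}), (\ref{sigV}) and (\ref{rate}). In the rest frame of the pair the quark loop obeys a
dispersion relation whose thermal weight has a bounded logarithmic rate of decrease. This leads to a
criterion, $\Delta(s)<D_0$, under which a repulsive vector interaction lowers the transverse spectral
function for all momenta and all coupling strengths. For the massless EPNJL model at zero density the
criterion holds at every mass below the cutoff once $T\ge270$ MeV.

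The ordering found in Ref.~\cite{Islam2} without the vector interaction holds for light quarks in an
explicit kinematic region, provided the entanglement increases the Polyakov loops. The growth of the
rate with the vector coupling does not survive current conservation in the low-mass limit. It is
replaced by the screening law (\ref{lowmass}), and for light and energetic pairs the ordering of the
three rates is reversed.

The criterion is sufficient but not necessary. It does not exclude an enhancement where
$\Delta>D_0$, for example for heavy constituent quarks at low temperature. When $m$, $\mu$ and $q$ are
all nonzero, we have given the longitudinal spectral function but no bound on it. The quoted
temperatures refer to the chiral limit at zero density; elsewhere the criterion requires the solution
of the gap equations as input. Finally, these are statements about the ring approximation to the model.
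Gluonic processes~\cite{BPY} and critical soft modes~\cite{Nishimura} also contribute at low mass, and
would have to be added before a comparison with data.

\begin{thebibliography}{99}
\bibitem{Fukushima} K.~Fukushima, Phys. Lett. B {\bf 591}, 277 (2004).
\bibitem{Ratti} C.~Ratti, M.~A.~Thaler and W.~Weise, Phys. Rev. D {\bf 73}, 014019 (2006).
\bibitem{Sakai} Y.~Sakai, T.~Sasaki, H.~Kouno and M.~Yahiro, Phys. Rev. D {\bf 82}, 076003 (2010).
\bibitem{Sugano} J.~Sugano, J.~Takahashi, M.~Ishii, H.~Kouno and M.~Yahiro,
Phys. Rev. D {\bf 90}, 037901 (2014).
\bibitem{Gale} C.~Gale {\it et al.}, Phys. Rev. Lett. {\bf 114}, 072301 (2015), arXiv:1409.4778.
\bibitem{Hidaka} Y.~Hidaka, S.~Lin, R.~D.~Pisarski and D.~Satow, JHEP {\bf 10}, 005 (2015),
arXiv:1504.01770.
\bibitem{Islam1} C.~A.~Islam, S.~Majumder, N.~Haque and M.~G.~Mustafa, JHEP {\bf 02}, 011 (2015),
arXiv:1411.6407.
\bibitem{Satow} D.~Satow and W.~Weise, Phys. Rev. D {\bf 92}, 056001 (2015), arXiv:1505.03869.
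\bibitem{Islam2} C.~A.~Islam, S.~Majumder and M.~G.~Mustafa, arXiv:1508.04061.
\bibitem{Bandyopadhyay} A.~Bandyopadhyay, C.~A.~Islam, K.~Redlich and C.~Sasaki, arXiv:2604.21633.
\bibitem{Klimt} S.~Klimt, M.~Lutz, U.~Vogl and W.~Weise, Nucl. Phys. A {\bf 516}, 429 (1990);
M.~Lutz, S.~Klimt and W.~Weise, Nucl. Phys. A {\bf 542}, 521 (1992).
\bibitem{Shakin} C.~M.~Shakin and W.-D.~Sun, ``Gauge invariance and confinement in a generalized
Nambu--Jona-Lasinio model,'' Phys. Rev. C {\bf 54}, 1414 (1996).
\bibitem{Teodorescu} O.~Teodorescu, A.~K.~Dutt-Mazumder and C.~Gale, arXiv:nucl-th/0008006.
\bibitem{Kunihiro} T.~Kunihiro, M.~Kitazawa and Y.~Nemoto, arXiv:0711.4429.
\bibitem{Hansen} H.~Hansen, W.~M.~Alberico, A.~Beraudo, A.~Molinari, M.~Nardi and C.~Ratti,
Phys. Rev. D {\bf 75}, 065004 (2007).
\bibitem{Braaten} E.~Braaten and D.~Segel, Phys. Rev. D {\bf 48}, 1478 (1993).
\bibitem{Baym} G.~Baym and S.~A.~Chin, Nucl. Phys. A {\bf 262}, 527 (1976).
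\bibitem{Matsui} T.~Matsui, Nucl. Phys. A {\bf 370}, 365 (1981).
\bibitem{Weldon} H.~A.~Weldon, Phys. Rev. D {\bf 26}, 1394 (1982).
\bibitem{BPY} E.~Braaten, R.~D.~Pisarski and T.~C.~Yuan, Phys. Rev. Lett. {\bf 64}, 2242 (1990).
\bibitem{Nishimura} T.~Nishimura, M.~Kitazawa and T.~Kunihiro, arXiv:2302.03191.
\end{thebibliography}

\end{document}
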